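\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sB}{\mathscr B}
\newcommand{\sW}{\mathscr W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\KK}{\mathbb K}
\newcommand{\dlb}{\llbracket}
\newcommand{\drb}{\rrbracket}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
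\DeclareMathOperator{\hgt}{ht}

\title{\textsf{\textbf{Which tensor hierarchy algebras are cartanifications?}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A symmetrisable Kac--Moody algebra $\fg$, a dominant integral weight $\lambda$ and an invariant form determine a contragredient Lie superalgebra $\sB$ and a tensor hierarchy algebra $W$. Cederwall and Palmkvist proved that $W$ is isomorphic to the cartanification of $\sB$ if $\fg$ is simple and finite-dimensional, $\lambda$ is pseudo-minuscule and the form is suitably normalised. We generalise the cartanification and determine all cases in which the result is isomorphic to $W$. They include every finite-dimensional $\fg$ with every $\lambda$ for which the relations of $W$ do not collapse, in particular $E_8$, as well as families of infinite-dimensional $\fg$. For a connected Dynkin diagram, the isomorphism holds if and only if $W$ and $\sB$ agree at degree zero, and we express this as a condition on roots. We also show that the unmodified cartanification is isomorphic to $W$ only in the cases already known, up to trivially acting finite-dimensional summands of $\fg$.
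\end{abstract}

\tableofcontents

\section{Introduction}

Tensor hierarchy algebras are $\mathbb Z$-graded Lie superalgebras which generalise the algebras $W(n)$ and $S(n)$ of Cartan type and organise the fields of gauged supergravity and extended geometry \cite{P,BKPPS,CP19}. They are attached to a triple $(\fg,\lambda,\kappa)$ of a Kac--Moody algebra, a dominant integral weight and an invariant bilinear form. The triple also determines a contragredient Lie superalgebra $\sB$, which extends $\fg$ by odd generators $e_0,f_0$ and a Cartan element $h_0$. Three constructions concern us here.

\begin{enumerate}
\item[(i)] For finite-dimensional $\fg$, the subspace at degree $-1$ can be defined inside $\Hom(\sB_1,\sB_0)$ by a linear constraint \cite{P}.
\item[(ii)] An algebra $W$ can be defined by generators and relations, with $f_0$ replaced by several generators $f_{0p}$ \cite{CCP,CP19,CP23}.
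\item[(iii)] The \emph{cartanification} $\sB^W$ is built from products $xa$, where $x\in\sB_{-1}$ and $a\in\sB_0$, in an algebra with restricted associativity \cite{CP22,CP23}.
\end{enumerate}

The main theorem of Cederwall and Palmkvist \cite[Theorem 4.2]{CP23} states that $f_{0p}\mapsto f_0h_p$ gives an isomorphism $W\to\sB^W$ when $\fg$ is simple and finite-dimensional, $\lambda$ is a fundamental weight $\Lambda_j$ with Coxeter label one, and $\kappa(e_j,f_j)=1$. This leaves out all weights of $E_8$, $F_4$ and $G_2$. They ask how the construction should be generalised, and propose $E_8$ as the first case to study. The question is repeated as open in \cite{CP25}.

We introduce a \emph{projected cartanification} $\sB^P$. It differs from $\sB^W$ in two ways: the bracket $[xa,y]$ with $y\in\sB_1$ is corrected so that $a\mapsto[f_0a,e_0]$ becomes a projection, and at degree $-1$ we keep the module generated by the products $f_0h_p$. Under the hypotheses just quoted, neither change has any effect.

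Let $\fg^-\subset\fg$ correspond to the nodes at which $\lambda$ vanishes. Our main result, Theorem~\ref{main}, says that $f_{0p}\mapsto f_0h_p$ is an isomorphism $W\to\sB^P$ if and only if
\begin{itemize}
\item $\fg^-$ is finite-dimensional,
\item $\lambda+\vartheta$ is dominant for the highest root $\vartheta$ of each simple ideal of $\fg^-$, and
\item whenever $\lambda_j\neq0$, the Weyl group of that ideal moves $\alpha_j+\vartheta$ to an element of height at most two.
\end{itemize}
For finite-dimensional $\fg$ the first and third conditions are automatic, and if the second fails then $W_{\pm1}=0$. The theorem also shows that no other choice of bracket gives a larger range. For the original cartanification, Theorem~\ref{sharp} shows that the hypotheses of \cite{CP23} are essentially necessary. Finally, Theorem~\ref{structure} settles another question raised in \cite[Section 5]{CP23}: for multiples of pseudo-minuscule weights, with $\kappa$ rescaled accordingly, (iii) always agrees with (i), although it differs from (ii).

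Several earlier results are close to ours. The module $W_{-1}$ was described in \cite{CCP} and \cite[Theorem 2.9]{CP23} under stronger assumptions, and Section~\ref{sec-local} follows the method of these papers. For $E_8$ our correction has the form of a term in the torsion of $E_8$ geometry \cite{CR}, and a related identity between invariant tensors was proved in \cite{CP19} for finite-dimensional simply laced $\fg$. Examples in which the degree-zero part of a tensor hierarchy algebra contains extra modules are known from \cite{BKPPS,CP19,CP21}. Here we determine exactly when $W_0=\sB_0$.

Section~\ref{sec2} recalls the definitions and bounds the local part of $W$ from above. Section~\ref{sec3} constructs $\sB^P$ and compares it with $\sB^W$. Section~\ref{sec4} proves that our conditions are necessary, using Kashiwara's extremal weight modules. The isomorphism theorems follow in Section~\ref{sec5}, and Section~\ref{sec6} says what remains open.

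\section{From $(\fg,\lambda,\kappa)$ to $W$}\label{sec2}

The ground field $\KK$ is algebraically closed of characteristic zero. We fix the following data.
\begin{itemize}
\item $A=(A_{il})_{i,l\in I}$ is a symmetrisable generalised Cartan matrix, possibly decomposable, and $\fg$ is generated by $e_i,f_i,h_i$ subject to the Chevalley--Serre relations. The subalgebras generated by the $e_i$ and by the $f_i$ are $\fn_+$ and $\fn_-$.
\item $\lambda$ has Dynkin labels $\lambda_i\in\mathbb Z_{\ge0}$, and $\kappa$ is an invariant symmetric form with $\epsilon_i=\kappa(e_i,f_i)\ne0$.
\item $J=\{j\in I\mid\lambda_j\ne0\}$, $K=I\setminus J$ and $K_0=\{0\}\cup K$.
\item $\fg^-$ is generated by $e_k,f_k$ for $k\in K$. It is the direct sum of subalgebras $\fg_C$, one for each connected component $C$ of $K$. The Weyl group of $\fg_C$ is $\sW_C$. If $C$ is of finite type, its highest root is $\vartheta_C$.
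\item $\fu_\pm\subseteq\fn_\pm$ is the sum of the root spaces whose support meets $J$.
\end{itemize}

\subsection{The local part of $\sB$}

Extend $A$ to a matrix $B$ by $B_{00}=0$, $B_{i0}=-\lambda_i$ and $B_{0i}=-\lambda_i/\epsilon_i$. As in \cite{CP23} we assume that $B$ is invertible. We do not need $A$ to be invertible. Let $\sB$ be the contragredient Lie superalgebra of $B$, graded so that the odd generators $e_0,f_0$ have degrees $1,-1$ and the others degree $0$. Its Cartan subalgebra is $\fH$, and $\alpha_l(h_i)=B_{il}$. We identify $\lambda$ with $-\alpha_0\in\fH^*$ and denote the grading element by $L\in\fH$.

The Lie algebra $\sB_0=\fg\oplus\KK h_0$ is the Kac--Moody algebra of $A$, with an additional central summand $\KK L$ if $A$ is invertible. Modules are $\sB_0$-modules unless otherwise stated, and a dot denotes the action of $U(\sB_0)$. We have $\sB_{-1}=R(\lambda)$, the irreducible module with highest weight vector $f_0$, and $\sB_1$ is irreducible with lowest weight vector $e_0$. For $y\in\sB_1$ and $x\in\sB_{-1}$, we write $\dlb y,x\drb$ for the bracket in $\sB$ and $\langle y|x\rangle$ for the invariant pairing with $\langle e_0|f_0\rangle=1$.

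For a root $\beta$ of $\fg$ put $(\lambda,\beta)=-\beta(h_0)$, so that $(\lambda,\alpha_i)=\lambda_i/\epsilon_i$. This number is nonzero for every root of $\fu_+$, because the $\epsilon_i$ on a connected diagram are positive rational multiples of each other. Since
\begin{equation}\label{stab}
\dlb[a,e_0],f_0\drb=[a,h_0]=(\lambda,\beta)a\qquad(a\in\fg_\beta\subseteq\fu_+),
\end{equation}
the centraliser of $e_0$ in $\sB_0$ is
\[
\fs=\fu_-\oplus(\fg^-+\ker\alpha_0).
\]

We use the following standard facts \cite[Proposition 5.5, Theorems 5.6, 9.11 and 10.7, Corollary 10.4]{Kac}. The Serre relations present $\fn_\pm$. Integrable modules in category $\mathcal O$ are completely reducible. For dominant integral $\Lambda$, the module $R(\Lambda)$ is the quotient of the Verma module by the vectors $f_i^{\Lambda(h_i)+1}\cdot v_\Lambda$. In particular,
\begin{equation}\label{B1}
\sB_1\cong U(\fn_+)\Big/\sum_{i\in I}U(\fn_+)e_i^{\lambda_i+1}.
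\end{equation}
A connected diagram of infinite type has a root with full support, all of whose positive multiples are roots. Lastly, in a direct product of finite-dimensional $\mathfrak{sl}(2)$-modules, a vector $v$ of weight $n$ satisfies
\begin{equation}\label{sl2}
e^s\cdot v=0\quad\Longrightarrow\quad f^{s+n}\cdot v=0\qquad(s\ge0,\ s+n\ge0).
\end{equation}
When positivity matters, we use a standard invariant form $(-|-)$ with $|\alpha_i|^2>0$ for $i\in I$, chosen independently of $\kappa$.

\subsection{Generators and relations for $W$}

Following \cite{CP23}, let $\tilde W$ have the generators of $\sB$, with $f_0$ replaced by odd elements $f_{0p}$ of degree $-1$ for $p\in K_0$. We impose the Chevalley--Serre relations of $\sB$ that do not involve $f_0$, among them $[e_0,e_0]=0$, together with
\begin{gather}
[e_0,f_{0p}]=h_p,\qquad [h,f_{0p}]=\lambda(h)f_{0p}\quad(h\in\fH),\label{R0}\\
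e_kf_l\cdot f_{0p}=\delta_{kl}B_{pl}f_{0k},\qquad e_k^2\cdot f_{0p}=f_k^2\cdot f_{0p}=0\quad(k,l\in K),\label{R1}\\
e_j\cdot f_{0p}=e_je_k\cdot f_{0p}=f_j^{\lambda_j+1}\cdot f_{0p}=0\quad(j\in J,\ k\in K).\label{R2}
\end{gather}
The algebra $W$ is the quotient of $\tilde W$ by the largest ideal that meets the local part $\tilde W_{-1}\oplus\tilde W_0\oplus\tilde W_1$ trivially. There is a natural homomorphism
\[
\iota:\sB_0\to W_0 .
\]
It makes $W$ an integrable module, since $e_i$ and $f_i$ act nilpotently on each generator for $i\in I$.

\begin{defi}
The triple $(\fg,\lambda,\kappa)$ is \textbf{admissible} if $\fg^-$ is finite-dimensional and the following dominance and height conditions hold.
\begin{enumerate}
\item[(D)] $\lambda_j+\beta(h_j)\ge0$ for every $j\in J$ and every positive root $\beta$ of $\fg^-$.
\item[(H)] For every $j\in J$ and every component $C$ of $K$ of finite type, the orbit $\sW_C(\alpha_j+\vartheta_C)$ contains an element of height at most $2$.
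\end{enumerate}
\end{defi}

A positive root vector of $\fg^-$ commutes with $f_j$, and a negative one with $e_j$. By $\mathfrak{sl}(2)$-theory, (D) is therefore equivalent to
\begin{equation}\label{D}
e_j^{\lambda_j+1}\cdot\fg^-=0\qquad(j\in J).
\end{equation}
If a component of $K$ of infinite type is adjacent to $j$, then $\beta(h_j)$ is unbounded below on its positive roots. Thus (D) implies that no such component is adjacent to $J$. In particular, (D) forces $\fg^-$ to be finite-dimensional when the Dynkin diagram of $\sB$ is connected.

\begin{lemma}\label{roots}
Suppose that {\rm(H)} fails for $j$ and $C$, and let $\gamma$ have minimal height in the orbit. Then $\gamma$ is a positive root and $\gamma(h_i)\le0$ for all $i\in I$. Consequently, {\rm(H)} holds for $j$ and $C$ if $\vartheta_C(h_j)\ge-1$, or if the component of $I$ containing $j$ is of finite type.
\end{lemma}

\begin{proof}
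Write $\vartheta=\vartheta_C$. We have $\vartheta(h_j)<0$, since otherwise the orbit contains $\alpha_j-\vartheta$. So $\alpha_j+\vartheta$ is a root, and $\gamma=\alpha_j+\eta$ is a positive root with $\eta$ supported on $C$ and $\hgt\eta\ge2$. The inequality $\gamma(h_i)\le0$ holds for $i\in C$ by minimality, and is clear for $i\notin C\cup\{j\}$.

Assume $\gamma(h_j)>0$. The reflection $s_j\gamma$ is a positive root, so $s_j\gamma=\eta$ and $\eta(h_j)=-1$. Hence $\eta=\alpha_k+\eta'$, where $A_{jk}=-1$ and $\eta'\ne0$ is supported on nodes not adjacent to $j$. Now $(\eta'|\eta)=(\eta'|\gamma)\le0$, and $(\eta'|\alpha_k)<0$ because the support of a root is connected. This gives
\[
|\eta|^2-|\alpha_k|^2=(\eta'|\eta+\alpha_k)<0 .
\]
So $\alpha_k$ is a long root of $\fg_C$, and $|\eta|<|\vartheta|=|\alpha_k|\le|\alpha_j|$, the last inequality because $A_{jk}=-1$. But
\[
|\eta|^2=|\alpha_j+\vartheta|^2=|\vartheta|^2+\big(1+\vartheta(h_j)\big)|\alpha_j|^2
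\]
is then either equal to $|\vartheta|^2$ or non-positive, a contradiction.

It follows that $|\alpha_j+\vartheta|^2=|\gamma|^2\le0$. This is impossible in finite type, and also when $\vartheta(h_j)=-1$.
\end{proof}

\subsection{Structure of the local part of $W$}\label{sec-local}

A vector of weight zero in an integrable $\mathfrak{sl}(2)$-module is invariant if $ef$ annihilates it. By \eqref{R1}, $e_k$ and $f_k$ therefore annihilate $f_{0p}$ whenever $B_{pk}=0$. So the $\fg^-$-module generated by all the $f_{0p}$ is
\[
F=\KK f_{00}+\sum_CF_C,\qquad F_C=\sum_{k\in C}U(\fg_C)\cdot f_{0k}.
\]
As $e_0$ commutes with $\fg^-$, we have $[e_0,F]=\iota(\fg^-\oplus\KK h_0)$. The next lemma is \cite[Proposition 2.6]{CP23}. We include the argument, since we need it for one component at a time.

\begin{lemma}\label{sigma}
If $C$ is of finite type, then $h_k\mapsto f_{0k}$ extends to a surjective $\fg_C$-module homomorphism $\sigma:\fg_C\to F_C$.
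\end{lemma}

\begin{proof}
Define $\sigma$ on the Cartan subalgebra of $\fg_C$ by linearity. By \eqref{R1}, $\sigma(h)$ lies in a sum of trivial and three-dimensional modules for the $\mathfrak{sl}(2)$ of node $k$. The automorphism $\exp(\ad f_k)\exp(-\ad e_k)\exp(\ad f_k)$ thus acts on it as $1-e_kf_k$, and maps it to $\sigma(s_kh)$. Conjugating \eqref{R1}, we find for every root $\alpha$ of $\fg_C$, with coroot $h_\alpha=[e_\alpha,e_{-\alpha}]$, that
\begin{equation}\label{conj}
e_\alpha^2\cdot\sigma(h)=0,\qquad e_\alpha e_{-\alpha}\cdot\sigma(h)=\alpha(h)\sigma(h_\alpha).
\end{equation}
In particular $e_\alpha\cdot\sigma(h)=0$ if $\alpha(h)=0$. We may then define $\sigma(e_\alpha)$ by requiring $e_\alpha\cdot\sigma(h)=\sigma([e_\alpha,h])$ for all $h$.

It remains to check that $e_\alpha\cdot\sigma(e_\beta)=\sigma([e_\alpha,e_\beta])$. For $\beta=\pm\alpha$ this is \eqref{conj}. Otherwise choose $h$ with $\alpha(h)=0$ and $\beta(h)=-1$. Then $e_\alpha\cdot\sigma(e_\beta)=e_\alpha e_\beta\cdot\sigma(h)=[e_\alpha,e_\beta]\cdot\sigma(h)=\sigma([e_\alpha,e_\beta])$.
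\end{proof}

\begin{lemma}\label{kill}
If {\rm(H)} holds and no component of $K$ of infinite type is adjacent to $J$, then $[\fu_+,F]=0$.
\end{lemma}

\begin{proof}
The annihilator of $F$ is a subalgebra normalised by $\fg^-$, so it suffices to show that $[e_j,F_C]=0$ for all $j\in J$ and all $C$. If $C$ is not adjacent to $j$, then $e_j$ commutes with $\fg_C$ and this follows from \eqref{R2}.

Let $C$ be of finite type. By \eqref{R2}, $[e_j,\sigma(a)]=0$ when $a$ is a Cartan element or a simple root vector. Acting with the $f_k$, which commute with $e_j$, gives the same for negative root vectors. Hence all weights $\lambda+\mu$ of $[e_j,F_C]$ have $\hgt\mu\ge3$. This space is stable under the $f_k$, so the same bound holds for the $\fg_C$-module that it generates. The weights of that module are permuted by $\sW_C$, which fixes $\lambda$. Now (H) gives $[e_j,\sigma(e_{\vartheta_C})]=0$, and acting with the $f_k$ gives $[e_j,F_C]=0$.
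\end{proof}

\begin{prop}\label{upper}
If $[\fu_+,F]=0$, then
\[
W_{-1}=U(\fu_-)\cdot F,\qquad W_0=\iota(\sB_0),\qquad W_1=U(\fu_+)\cdot e_0 .
\]
This applies in particular when {\rm(D)} and {\rm(H)} hold.
\end{prop}

\begin{proof}
The right-hand sides are submodules by the Poincar\'e--Birkhoff--Witt (PBW) theorem. Since $e_0$ commutes with $\fu_-$, we have $[e_0,U(\fu_-)\cdot F]\subseteq\iota(\sB_0)$. By equivariance the same holds with $e_0$ replaced by any element of $U(\fu_+)\cdot e_0$. The three spaces thus form a local subalgebra. It contains the generators, so it is the whole local part.
\end{proof}

\section{From $\sB$ to $\sB^P$}\label{sec3}

\subsection{Triple products and their symbols}

For any submodule $M$ of $\Hom(\sB_1,\sB_0)$, evaluation makes $M\oplus\sB_0\oplus\sB_1$ a local Lie superalgebra. Let $\mathscr G(M)$ be its minimal $\mathbb Z$-graded extension \cite{Kac77}. An element of degree $2$ in $\mathscr G(M)$ is zero if and only if it commutes with $M$.

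\begin{defi}
A \textbf{triple product} is a module homomorphism
\[
\Phi:\sB_{-1}\otimes\sB_0\to\Hom(\sB_1,\sB_0).
\]
We write $xa=\Phi(x\otimes a)$, and $[xa,y]$ for its value at $y$. The \textbf{cartanification by $\Phi$} is $\mathscr G(\im\Phi)$. The \textbf{symbol} of $\Phi$ is the endomorphism $a\mapsto[f_0a,e_0]$ of $\sB_0$.
\end{defi}

In the algebra of \cite[Section 3.1]{CP23} one has $xy=-\dlb y,x\drb-\langle y|x\rangle L$ and $xy+yx=\langle y|x\rangle$. Restricted associativity gives $[xa,y]=x[a,y]+\langle y|x\rangle a$, that is,
\begin{equation}\label{PhiW}
[xa,y]=\langle y|x\rangle a-\dlb[a,y],x\drb-\langle[a,y]|x\rangle L .
\end{equation}
Call this triple product $\Phi_W$. In \cite{CP23}, $\sB^W$ is obtained by factoring out those combinations of products $xa$ that commute with $\sB_1$, so $\sB^W=\mathscr G(\im\Phi_W)$. Passing to another triple product amounts to allowing an equivariant associator $(xa)y-x(ay)\in\sB_0$, in line with a suggestion in \cite[Section 5]{CP23}. By \eqref{stab}, the symbol $\Pi_W$ of $\Phi_W$ is given by
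\begin{equation}\label{PiW}
\Pi_W|_{\fs}=1,\qquad \Pi_W(h_0+L)=0,\qquad \Pi_W|_{\fg_\beta}=1-(\lambda,\beta)\quad(\fg_\beta\subseteq\fu_+).
\end{equation}

The next lemma is a form of the classical presentation of the tensor product of a highest and a lowest weight module, cf.\ \cite{PRV}.

\begin{lemma}\label{symbol}
A triple product is determined by its symbol. An element $\Pi\in\End\sB_0$ of weight zero is a symbol if and only if $e_i^{\lambda_i+1}\cdot\Pi=0$ for all $i\in I$.
\end{lemma}

\begin{proof}
A triple product is the same as a homomorphism $\sB_{-1}\otimes\sB_1\to\End\sB_0$, and its symbol is the image of $f_0\otimes e_0$. By the tensor identity, the tensor product of a highest and a lowest weight Verma module is induced from the character of $\fH$ on the product of their generators. Hence $\sB_{-1}\otimes\sB_1$ is generated by $f_0\otimes e_0$, and the defining relations say that $\fH$, $e_i^{\lambda_i+1}$ and $f_i^{\lambda_i+1}$ annihilate this vector. For $\Pi$ the last relation follows from the others by \eqref{sl2}, because $\End\sB_0$ embeds in a product of finite-dimensional modules for the $\mathfrak{sl}(2)$ of node $i$.
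\end{proof}

\subsection{The projected cartanification}

Since $B$ is invertible, there is a unique $z\in\fH$ such that
\[
\alpha_0(z)=1,\qquad\alpha_j(z)=-1\quad(j\in J),\qquad\alpha_k(z)=0\quad(k\in K).
\]
Let $\Pi_P$ be the projection of $\sB_0$ onto $\fs$ along $\KK z\oplus\fu_+$.

\begin{prop}\label{exist}
If {\rm(D)} holds, then $\Pi_P$ is the symbol of a triple product $\Phi_P$. For this triple product, $f_0z=0$, $f_0\fu_+=0$ and $[\im\Phi_P,e_0]\subseteq\fs$.
\end{prop}

\begin{proof}
Both $\fs$ and $\KK z\oplus\fu_+$ are stable under $\fH$ and $\fg^-$. So $\Pi=\Pi_P$ has weight zero and $e_k\cdot\Pi=0$ for $k\in K$.

Let $j\in J$ and $D=\ad e_j$. Decompose $\sB_0$ into the negative root spaces other than $\KK f_j$, the positive root spaces other than $\KK e_j$, and $\KK f_j\oplus\fH\oplus\KK e_j$. Each summand is stable under $D$ and $\Pi$. On the first, $\Pi=1$, so $e_j\cdot\Pi$ vanishes. On the second, $\Pi D=0$ and $\Pi$ takes values in $\fg^-$, so $e_j^{\lambda_j+1}\cdot\Pi=D^{\lambda_j+1}\Pi$ vanishes by \eqref{D}. On the third, $e_j^{\lambda_j+1}\cdot\Pi$ vanishes for weight reasons, except possibly on $f_j$ when $\lambda_j=1$. In that case $\Pi h_j=h_j+z$, and
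\[
(D^2\Pi-2D\Pi D+\Pi D^2)f_j=-2e_j+2\alpha_j(h_j+z)e_j=0 .
\]
Lemma~\ref{symbol} now gives $\Phi_P$.

The space $f_0(\KK z\oplus\fu_+)$ is stable under $\fu_+$ and commutes with $e_0$. So it commutes with $U(\fu_+)\cdot e_0=\sB_1$, and is zero. It follows that $\im\Phi_P=U(\fu_-)\cdot(f_0\fs)$. Since $\fu_-$ commutes with $e_0$ and preserves $\fs$, the last claim follows.
\end{proof}

\begin{defi}
Assume (D). The \textbf{projected cartanification} is $\sB^P=\mathscr G(M)$, where $M\subseteq\im\Phi_P$ is the submodule generated by the products $f_0h_p$ with $p\in K_0$.
\end{defi}

\begin{prop}\label{hom}
If {\rm(D)} holds, there is a surjective homomorphism $\phi:W\to\sB^P$ that maps $f_{0p}$ to $f_0h_p$ and fixes the other generators. In particular, $\iota$ is injective.
\end{prop}

\begin{proof}
For $m\in M$ we have $[m,[e_0,e_0]]=2[[m,e_0],e_0]=0$, since $[m,e_0]\in\fs$. Hence $[e_0,e_0]=0$ in $\sB^P$. The other Chevalley--Serre relations follow from this one or hold in $\sB_0\oplus\sB_1$.

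The relations \eqref{R0} hold because $h_p\in\fs$. The relations \eqref{R1} hold for $h_p$ in $\sB_0$, and hence for $f_0h_p$, because $\fg^-$ annihilates $f_0$. The elements $e_j\cdot(f_0h_p)$ and $e_je_k\cdot(f_0h_p)$ lie in $f_0\fu_+=0$. The last relation in \eqref{R2} then follows from \eqref{sl2}, as $\im\Phi_P$ is integrable. We obtain a surjection $\tilde W\to\sB^P$, which factors through $W$ by the minimality of $\sB^P$.
\end{proof}

\begin{ex}\label{E8}
Let $\fg$ be simple and finite-dimensional, and suppose that its highest root $\theta$ is a fundamental weight. This covers all five exceptional algebras. Take $\lambda=\theta$ and $(\theta,\theta)=2$. Then $z=h_0+L$, and $(\lambda,\beta)=1$ for all roots $\beta\ne\theta$ of $\fu_+$. By \eqref{PiW}, $\Pi_P-\Pi_W$ is the projection onto $\fg_\theta$. Identify $\sB_{\pm1}$ with $\fg$ so that $f_0=e_\theta$, $e_0=e_{-\theta}$ and $\kappa(e_\theta,e_{-\theta})=1$. Comparing symbols, we see that $\Phi_P$ is obtained by adding the single term
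\[
\kappa(a,y)\,x
\]
to the right-hand side of \eqref{PhiW}, where $\kappa(L,y)=0$.
\end{ex}

\subsection{Structure of $(\sB^W)_{-1}$}

Consider the condition
\begin{enumerate}
\item[(M)] $(\lambda,\beta)=1$ for every root $\beta$ of $\fu_+$.
\end{enumerate}
It says that $\epsilon_j=\lambda_j$ for $j\in J$, and that each component of $I$ meeting $J$ is of finite type and contains a single node of $J$, with Coxeter label one. For finite-dimensional $\fg$, this is the condition in \cite{CP23} that the weight with labels $\lambda_i/\epsilon_i$ be pseudo-minuscule.

\begin{prop}\label{square}
Condition {\rm(M)} holds if and only if $[y,y]=0$ in $\sB^W$ for some nonzero $y\in\sB_1$. In that case {\rm(D)} and {\rm(H)} hold, and $\Phi_W=\Phi_P$.
\end{prop}

\begin{proof}
Assume (M). Then $e_j^2\cdot\fg^-=0$, which gives (D), and (H) follows from Lemma~\ref{roots}. Moreover $z=h_0+L$, so $\Pi_W=\Pi_P$ by \eqref{PiW}. Hence $\Phi_W=\Phi_P$, and $[e_0,e_0]=0$ by the last claim of Proposition~\ref{exist}.

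Conversely, let $[y,y]=0$ with $y\ne0$. For $i\in I$, let $n$ be maximal with $y'=f_i^n\cdot y\ne0$. Applying $f_i^{2n}$ to $[y,y]$ gives $[y',y']=0$. Repeating this, we reach a lowest weight vector, so $[e_0,e_0]=0$. Then $\Pi_W(a)=[f_0a,e_0]$ commutes with $e_0$ for all $a$, and (M) follows from \eqref{PiW}.
\end{proof}

For finite-dimensional $\fg$, construction (i) takes at degree $-1$ the space $T$ of all $\Theta\in\Hom(\sB_1,\sB_0)$ for which the map $y\vee y'\mapsto[\Theta(y),y']+[\Theta(y'),y]$ on the symmetric square vanishes on the submodule generated by $e_0\vee e_0$. Equivalently, $T$ is the largest submodule whose elements map $e_0$ into $\fs$. The following theorem extends \cite[Theorem 3.12]{CP23}.

\begin{theorem}\label{structure}
If $\fg$ is finite-dimensional and {\rm(M)} holds, then
\[
(\sB^W)_{-1}=T\cong R(\lambda)^{\oplus|J|}\oplus\bigoplus_CR(\lambda+\vartheta_C)\oplus\bigoplus_{j:\ \lambda_j\ge2}R(\lambda-\alpha_j).
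\]
\end{theorem}

\begin{proof}
Propositions~\ref{exist} and \ref{square} give $(\sB^W)_{-1}\subseteq T$. By \eqref{B1}, the map $\Theta\mapsto a=\Theta(e_0)$ identifies the highest weight vectors of $\Hom(\sB_1,\sB_0)$ with the weight vectors $a$ annihilated by all $e_i^{\lambda_i+1}$. If $\Theta\in T$, then $a\in\fs$. By (M), $\fu_-$ is the direct sum of the irreducible $\fg^-$-modules generated by the $f_j$. So there are three possibilities for $a$, up to scalars:
\begin{itemize}
\item an element of the $|J|$-dimensional space $\{h\in\fH\mid\alpha_p(h)=0\text{ for }p\in K_0\}$;
\item a highest root vector $e_{\vartheta_C}$;
\item a generator $f_j$ with $\lambda_j\ge2$.
\end{itemize}
It remains to show that all the corresponding $\Theta$ lie in $\im\Phi_W$. In the first two cases $\Theta=f_0a$, which is a highest weight vector since $f_0\fu_+=0$.

In the third case, let $\fg'$ be the simple ideal containing $f_j$. Using the pairing, write $\Theta=\sum_sx_s\otimes a_s\in\sB_{-1}\otimes\fg'$. We have $\sum_s[a_s,x_s]=0$, since $\sB_{-1}$ has no highest weight vector of weight $\lambda-\alpha_j$. By invariance, \eqref{PhiW} then becomes
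\[
\Phi_W(\Theta)(y)=\sum_s\big(\langle y|x_s\rangle a_s+[\dlb y,x_s\drb,a_s]\big).
\]
For $\kappa$-dual bases $t_n,t^n$ of $\fg$, we have $\dlb y,x\drb\equiv-\sum_n\langle y|[t_n,x]\rangle t^n$ modulo $\KK L$, because both sides are equivariant and they agree on $e_0\otimes f_0$. Thus $\Phi_W(\Theta)=(1-\Omega)\Theta$, where $\Omega=\sum_nt_n\otimes t^n$. Let $c(\mu)$ be the Casimir eigenvalue of $\fg'$ for highest weight $\mu$, and let $\theta$ be the highest root of $\fg'$. The eigenvalue of $2\Omega$ on $\Theta$ is $c(\lambda-\alpha_j)-c(\lambda)-c(\theta)$. This is a negative rational number, since $\epsilon_j=\lambda_j>0$. Hence $\Theta\in\im\Phi_W$.
\end{proof}

\section{From $W$ back to $(\fg,\lambda,\kappa)$}\label{sec4}

Throughout this section we assume that $\iota$ is bijective, and identify $W_0$ with $\sB_0$. The submodules generated by $F$ and by $e_0$ form, together with $W_0$, a local subalgebra containing the generators. Hence $W_{-1}$ is generated by $F$ and $W_1$ by $e_0$. Since $h_0\ne0$ we have $e_0\ne0$, and so $W_1=\sB_1$.

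\subsection{The dominance condition}

\begin{prop}\label{necD}
If $\iota$ is bijective, then {\rm(D)} holds.
\end{prop}

\begin{proof}
Let $M_+\subseteq W_{-1}$ be the sum of the weight spaces of weight $\lambda+\mu$, where the coefficients in $\mu$ of the $\alpha_j$ with $j\in J$ have positive sum. Then $[e_0,M_+]\subseteq\fu_+$. Also $[e_0,M_+]\subseteq\fs$, because $(\ad e_0)^2=0$. Hence $[e_0,M_+]=0$. As $M_+$ is stable under $\fu_+$, we get $[W_1,M_+]=0$.

For $m\in F$ and $n\ge1$ we have $e_j^n\cdot m\in M_+$. Therefore
\[
e_j^{\lambda_j+1}\cdot[e_0,m]=[e_j^{\lambda_j+1}\cdot e_0,m]=0 .
\]
Since $[e_0,F]\supseteq\fg^-$, this is \eqref{D}.
\end{proof}

\subsection{The height condition}

Call a family $(m_p)_{p\in K_0}$ of vectors of weight $\lambda$ in a module a \emph{solution} if it satisfies the relations \eqref{R1} and \eqref{R2} in place of $(f_{0p})$.

\begin{lemma}\label{universal}
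Let $\iota$ be bijective, and let $E$ be a module generated by a solution $(m_p)$.
\begin{enumerate}
\item[\rm(a)] There is a module homomorphism $W_{-1}\to E$ with $f_{0p}\mapsto m_p$.
\item[\rm(b)] For every positive root $\gamma$ of $\fg$, we have $E_{\lambda+\gamma}\subseteq\sum_{i\in I}e_i^{\lambda_i+1}\cdot E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the quotient of $\sB_1\otimes E$ by the submodule generated by the vectors $e_0\otimes m_p$. Make $E\oplus X$ a $W_{\ge0}$-module in degrees $-1$ and $0$: an element $y\in W_1$ maps $m\in E$ to the class of $y\otimes m$ and annihilates $X$, while $W_{\ge2}$ acts by zero. The induced $W$-module $\mathscr M$ contains $E\oplus X$ by the PBW theorem.

In the semidirect sum $W\ltimes\mathscr M$, with $\mathscr M$ abelian, the elements $f_{0p}+m_p$ satisfy \eqref{R0}--\eqref{R2}. We get a homomorphism $\psi:\tilde W\to W\ltimes\mathscr M$ with $\psi(f_{0p})=f_{0p}+m_p$ that fixes the other generators. Its $\mathscr M$-component at degree $-1$ gives (a).

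Its $\mathscr M$-component at degree $0$ vanishes, because $\tilde W_0=\sB_0$. For $y\in\sB_1$ and $u\in U(\sB_0)$, the $\mathscr M$-component of $\psi[y,u\cdot f_{0p}]$ is the class of $y\otimes u\cdot m_p$. Hence $X=0$, and $\sB_1\otimes E$ is generated by vectors of weight zero. By the PBW theorem, its vectors of weight $\gamma$ lie in $\fn_+\cdot(\sB_1\otimes E)$. On the other hand, \eqref{B1} shows that $m\mapsto e_0\otimes m$ induces an isomorphism
\[
E\Big/\sum_ie_i^{\lambda_i+1}\cdot E\ \cong\ (\sB_1\otimes E)/\fn_+\cdot(\sB_1\otimes E).
\]
This proves (b).
\end{proof}

When (H) fails, we will construct a solution that violates (b). A vector $v$ of weight $\xi$ in an integrable module is \emph{extremal} if $\fg_\alpha\cdot v=0$ for every real root $\alpha$ with $\xi(h_\alpha)\ge0$. The usual lifts of Weyl group elements preserve this property. We need the following result.

\begin{theorem}[Kashiwara \cite{K94}]\label{kashiwara}
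For every integral weight $\xi$ there is an integrable module $N$ with an extremal vector $v_0$ of weight $\xi$ such that $v_0\notin\sum_{i\in I}e_i^{n_i}\cdot N$ whenever $n_i>\max(0,\xi(h_i))$ for all $i$.
\end{theorem}

Here $N$ is the specialisation at $q=1$ of the lattice spanned by the global basis $\{G(b)\}$ of the extremal weight module $V(\xi)$; see \cite[Sections 2.4 and 3.1]{K02}. The generator of $V(\xi)$ is a basis element $G(b_0)$ with $\varphi_i(b_0)=\max(0,\xi(h_i))$, while $e_i^{(n)}$ maps the lattice into the span of the $G(b)$ with $\varphi_i(b)\ge n$. This gives the last assertion.

\begin{lemma}\label{extension}
Let $\Lambda$ be dominant integral, let $j\in I$, and let $v$ be an extremal vector of weight $\Lambda+\alpha_j$ in an integrable module $N$. Then there are an integrable module $E\supset N$ with $E/N\cong R(\Lambda)$ and a vector $u\in E_\Lambda$ with $e_i\cdot u=\delta_{ij}v$ for all $i\in I$.
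\end{lemma}

\begin{proof}
Put $\ell_i=\Lambda(h_i)$ and $\fb=\fH\oplus\fn_+$. We first show that the formula $e_i\cdot u=\delta_{ij}v$ makes $N\oplus\KK u$ a $\fb$-module. Only the Serre relations involving $j$ and some $i\ne j$ need to be checked on $u$.

The element $(\ad e_i)^{1-A_{ij}}e_j$ maps $u$ to $e_i^{1-A_{ij}}\cdot v$. This is zero, because $v$ is annihilated by $e_i$ or $f_i$ and has $h_i$-weight $\ell_i+A_{ij}\ge A_{ij}$. Next, $e_j\cdot v=0$ by extremality. So $(\ad e_j)^{1-A_{ji}}e_i$ maps $u$ to a multiple of $\big((\ad e_j)^{-A_{ji}}e_i\big)\cdot v\in\fg_{s_j\alpha_i}\cdot v$. This is also zero, since
\[
(\Lambda+\alpha_j)(h_i-A_{ij}h_j)=\ell_i-A_{ij}(\ell_j+1)\ge0 .
\]

Induce $N\oplus\KK u$ to $\sB_0$, and factor out the kernel of the natural map $U(\sB_0)\otimes_{U(\fb)}N\to N$. The result is a module $\tilde E\supset N$ such that $\tilde E/N$ is the Verma module of highest weight $\Lambda$.

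Set $u_i=u$ for $i\ne j$, and $u_j=u-(\ell_j+2)^{-1}f_j\cdot v$. Then $e_i\cdot u_i=0$, so $e_i$ annihilates $w_i=f_i^{\ell_i+1}\cdot u_i$. For $l\ne i$, the vector $e_l\cdot u_i$ lies in $N$ and has $h_i$-weight $\ell_i+A_{il}$. It is annihilated by $e_i^{1-A_{il}}$ because of the Serre relation, and hence by $f_i^{\ell_i+1}$ because of \eqref{sl2}. Thus $e_l\cdot w_i=0$, and each $w_i$ is a highest weight vector.

The submodule $Q$ generated by the $w_i$ lies in category $\mathcal O$, its weights are lower than $\Lambda$, and the Casimir operator acts on it by $(\Lambda+2\rho|\Lambda)$, where $\rho(h_i)=1$. If $Q\cap N$ were nonzero, it would contain a highest weight vector of dominant weight $\mu<\Lambda$. This is impossible, since
\[
(\Lambda+2\rho|\Lambda)-(\mu+2\rho|\mu)=(\Lambda+\mu+2\rho|\Lambda-\mu)>0 .
\]
So $E=\tilde E/Q$ contains $N$ with quotient $R(\Lambda)$. It is integrable because $N$ and $R(\Lambda)$ are.
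\end{proof}

\begin{prop}\label{necH}
If $\iota$ is bijective, then {\rm(H)} holds.
\end{prop}

\begin{proof}
Suppose that (H) fails for $j$ and $C$. Write $\vartheta=\vartheta_C$ and let $\gamma$ be as in Lemma~\ref{roots}. Take $N$ and $v_0$ from Theorem~\ref{kashiwara} with $\xi=\lambda+\gamma$. Since $\xi(h_i)\le\lambda_i$ for all $i$,
\begin{equation}\label{notin}
v_0\notin\sum_ie_i^{\lambda_i+1}\cdot N .
\end{equation}
The $f_k$ with $k\in C$ annihilate $v_0$. So $Z=U(\fg_C)\cdot v_0$ is an irreducible $\fg_C$-module, and its weights $\lambda+\mu$ have $\hgt\mu\ge\hgt\gamma\ge3$. It contains an extremal vector $v\neq0$ of weight $\lambda+\vartheta+\alpha_j$.

By Proposition~\ref{necD}, $\Lambda=\lambda+\vartheta$ is dominant. Take $E$ and $u$ from Lemma~\ref{extension}. The vector $u$ is a highest weight vector for $\fg^-$ and generates a copy of $\fg_C$. Let $\tau:\fg^-\oplus\KK h_0\to E$ be the $\fg^-$-homomorphism that maps $e_\vartheta$ to $u$ and vanishes on $h_0$ and on the other components. Put $m_p=\tau(h_p)$.

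We claim that $(m_p)$ is a solution. The relations \eqref{R1} hold by equivariance. The image of $\tau$ is obtained from $u$ by applying the $f_k$ with $k\in C$. So it is annihilated by $e_i$ for $i\in J\setminus\{j\}$, and $e_j$ maps it into $Z$. The bound on the weights of $Z$ gives $e_j\cdot m_p=e_je_k\cdot m_p=0$. The last relation in \eqref{R2} follows from \eqref{sl2}.

The submodule generated by the $m_p$ contains $u$, hence $v$, and hence $v_0$. By Lemma~\ref{universal}(b), $v_0=\sum_ie_i^{\lambda_i+1}\cdot x_i$ with $x_i\in E$, where each term can be taken to have weight $\xi$. This is not a weight of $R(\Lambda)$, so each term lies in $N$. For the $\mathfrak{sl}(2)$ of node $i$, the submodule $N$ has a complement in $E$, so we may take $x_i\in N$. This contradicts \eqref{notin}.
\end{proof}

\subsection{Disconnected diagrams}

If the diagram of $\sB$ is disconnected, (D) does not exclude infinite-dimensional summands of $\fg$ on which $\lambda$ vanishes. The following proposition deals with them.

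\begin{prop}\label{necfin}
If $\iota$ is bijective and $\fg^-$ is infinite-dimensional, then some nonzero element of $F$ commutes with $W_1$.
\end{prop}

\begin{proof}
Let $C$ be of infinite type and put $\fc=\fg_C$, with positive Borel subalgebra $\fb$. By (D), $C$ is not adjacent to $J$. So its Cartan matrix is an invertible block of $B$, and $\fc$ is a direct summand of $\sB_0$ acting trivially on $\sB_{\pm1}$. We construct an extension of its adjoint module.

There are a subset $S\subseteq C$ and an affine Cartan matrix $A'$ on $S$ such that $A_{kl}\le A'_{kl}$ for all $k,l\in S$ \cite{HPR}, \cite[Section 4.5]{Benson}. Modulo its centre, the affine algebra of $A'$ is $\mathscr L\oplus\KK d$, where $\mathscr L$ is a loop algebra in a variable $t$, twisted by an automorphism of order at most $3$, and $d=t\,\partial_t$ \cite[Theorems 7.4 and 8.3]{Kac}. For $x,y\in\mathscr L$ let $b(x,y)$ be the coefficient of $t^6$ in their Killing product. Put $c(x,y)=b([d,x],y)$ and $c(x,d)=0$. The symmetry and invariance of $b$ give
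\begin{equation}\label{cocycle}
c([x,x'],y)=c(x,[x',y])-c(x',[x,y])\qquad(x,x'\in\mathscr L,\ y\in\mathscr L\oplus\KK d).
\end{equation}
These forms pair root spaces whose roots add up to $\gamma=6\delta$, where $\delta$ is the imaginary root with $\delta(d)=1$. We regard $\gamma$ as an element of the root lattice of $\fc$. All its coefficients on $S$ are at least $6$.

There is a Lie homomorphism $\pi:\fb\to\mathscr L\oplus\KK d$ that maps $e_k$ to the corresponding generator for $k\in S$, maps the other $e_k$ to zero, and preserves the values of the $\alpha_k$ with $k\in S$ on Cartan elements. Extend it linearly by zero on the negative root spaces. On $Y=\fc\oplus\KK$, where $\KK$ has weight $\gamma$, set
\[
e_k\cdot(y,s)=\big([e_k,y],\,c(\pi e_k,\pi y)\big).
\]
The Serre relations hold on $\fb\oplus\KK$ by \eqref{cocycle}. They hold on the negative root spaces too, because a Serre element cannot raise a negative root to $\gamma$. So $Y$ is a $\fb$-module.

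Coinduce $Y\to\fc$ from $\fb$ to $\fc$, keep the sums of the weight spaces, and pull back along the natural embedding of $\fc$ in its coinduced module. We obtain a surjection of $\fc$-modules $\hat\fc\to\fc$ whose kernel has only weights $\ge\gamma$, together with a $\fb$-homomorphism $\hat\fc\to Y$ over $\fc$. For weight reasons, the lifts $\hat h_k$ of the $h_k$ satisfy \eqref{R1}.

Choose positive root vectors $x,y\in\fc$ with $b(\pi x,\pi y)\ne0$, for instance with images of degrees $1$ and $5$ in $t$. Their lifts $\hat x,\hat y$ to weight vectors are unique, and so lie in the submodule generated by the $\hat h_k$. The vector $x\cdot\hat y+y\cdot\hat x$ maps to zero in $\fc$, but to $\big(0,6\,b(\pi x,\pi y)\big)\ne0$ in $Y$. Write it as $\sum_ku_k\cdot\hat h_k$ with $u_k\in U(\fc)$.

In $\sB_{-1}\otimes\hat\fc$ we have a solution given by $m_k=f_0\otimes\hat h_k$ for $k\in C$ and $m_p=0$ otherwise. By Lemma~\ref{universal}(a), $m=\sum_ku_k\cdot f_{0k}\in F$ is nonzero. We have $[e_0,m]=\sum_ku_k\cdot h_k=0$. Also $[\fu_+,m]=0$, by Proposition~\ref{necH} and Lemma~\ref{kill}. Hence $[W_1,m]=0$.
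\end{proof}

\section{The isomorphism between $W$ and $\sB^P$}\label{sec5}

We can now prove the main result. Its condition (d) makes no assumption about the values of the brackets $[xa,y]$. It only asks that the generators $f_{0p}$ be products $f_0h_p$ on which $\sB_0$ acts by the Leibniz rule.

\begin{theorem}\label{main}
For any triple $(\fg,\lambda,\kappa)$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] The triple is admissible.
\item[\rm(b)] Condition {\rm(D)} holds, so that $\sB^P$ is defined, and $\phi:W\to\sB^P$ is an isomorphism.
\item[\rm(c)] For some triple product $\Phi$, there is an isomorphism from $W$ to the cartanification by $\Phi$ that maps $f_{0p}$ to $f_0h_p$ and fixes the other generators.
\item[\rm(d)] The map $\iota$ is injective, and there is a module homomorphism $\sB_{-1}\otimes\sB_0\to W_{-1}$ with $f_0\otimes h_p\mapsto f_{0p}$.
\end{enumerate}
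If $\fg$ is finite-dimensional or the Dynkin diagram of $\sB$ is connected, they are also equivalent to
\begin{enumerate}
\item[\rm(e)] The map $\iota:\sB_0\to W_0$ is bijective.
\end{enumerate}
For an admissible triple, $W_1=\sB_1$, $W_0=\sB_0$ and
\begin{equation}\label{Wminus}
W_{-1}\cong R(\lambda)\oplus\bigoplus_CR(\lambda+\vartheta_C).
\end{equation}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). By Propositions~\ref{upper} and \ref{hom}, $\phi$ is surjective, and it is bijective at degree $0$. It is bijective at degree $1$, because $W_1$ is an integrable lowest weight module and therefore irreducible.

By Lemmas~\ref{sigma} and \ref{kill} and Proposition~\ref{upper}, $W_{-1}$ is generated by the highest weight vectors $f_{00}$ and $\sigma(e_{\vartheta_C})$. Their images $f_0h_0$ and $f_0e_{\vartheta_C}$ are nonzero, since their brackets with $e_0$ are $h_0$ and $e_{\vartheta_C}$. By integrability these vectors generate irreducible modules, which are pairwise non-isomorphic. This gives \eqref{Wminus} and shows that $\phi$ is injective at degree $-1$. The kernel of $\phi$ thus meets the local part trivially, and so it is zero.

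(b)$\Rightarrow$(a). The map $\iota$ is bijective, and no nonzero element of $(\sB^P)_{-1}$ commutes with $\sB_1$. Apply Propositions~\ref{necH} and \ref{necfin}.

(a),(b)$\Rightarrow$(c). Since $\fg^-$ is finite-dimensional, the integrable module $\im\Phi_P=U(\fu_-)\cdot(f_0\fs)$ lies in category $\mathcal O$. So there is an equivariant projection of it onto $(\sB^P)_{-1}$. Composing $\Phi_P$ with this projection gives a triple product with the same products $f_0h_p$, whose cartanification is $\sB^P$.

(c)$\Rightarrow$(d). Compose $\Phi$ with the inverse isomorphism.

(d)$\Rightarrow$(a). Write the homomorphism as $x\otimes a\mapsto xa$. From $[e_j,f_0h_0]=0$ and $\alpha_j(h_0)\ne0$ we get $f_0e_j=0$. Acting with $\fn_+$ gives $f_0\fu_+=0$. Since $F=f_0(\fg^-\oplus\KK h_0)$, it follows that $[\fu_+,F]=0$. By Proposition~\ref{upper}, $\iota$ is bijective, so (D) and (H) hold by Propositions~\ref{necD} and \ref{necH}. By $\fg^-$-equivariance, $[e_0,f_0a]=a$ for $a\in\fg^-\oplus\KK h_0$. Thus no nonzero element of $F$ commutes with $e_0$, and $\fg^-$ is finite-dimensional by Proposition~\ref{necfin}.

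Finally, (b) implies (e), and (e) implies (D) and (H). Under either of the additional assumptions, $\fg^-$ is then finite-dimensional.
\end{proof}

\begin{cor}\label{finite}
Let $\fg$ be semisimple and finite-dimensional. If all the weights $\lambda+\vartheta_C$ are dominant, then $W\cong\sB^P$. This is always the case when $\fg$ is simply laced. If one of them is not dominant, then $W_{\pm1}=0$.
\end{cor}

\begin{proof}
Condition (H) holds by Lemma~\ref{roots}, and the dominance assumption is (D). In the simply laced case $\vartheta_C(h_j)\ge-1$, so (D) holds.

Suppose that (D) fails at $j$. We still have $[\fu_+,F]=0$ by Lemma~\ref{kill}, so $e_j^{\lambda_j+1}$ annihilates $[e_0,F]\supseteq\iota(\fg^-)$. Then $\ker\iota$ contains a nonzero element of the simple ideal containing $h_j$, and hence contains $h_j$. The relations $[h_j,e_0]=-\lambda_je_0$ and $[h_j,f_{0p}]=\lambda_jf_{0p}$ now give $e_0=f_{0p}=0$.
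\end{proof}

\begin{ex}
Label the diagram of $E_r$ as in \cite{CP23}: the nodes $1,\dots,r-1$ form a line, and node $r$ is attached to node $r-3$. Let $\lambda=\Lambda_j$. If $j\ge r-7$, then $\fg^-$ is finite-dimensional and $\vartheta_C(h_j)=-1$ for each $C$. So $W\cong\sB^P$ for these weights, however large $r$ is. For $j\le r-8$, condition (D) fails. For $(E_8,\Lambda_1)$ the bracket is the one in Example~\ref{E8}, and $W_{-1}=\mathbf{248}\oplus\mathbf{3875}$.
\end{ex}

We end by determining the range of the original cartanification. Here the isomorphism is not required to respect the generators.

\begin{theorem}\label{sharp}
The $\mathbb Z$-graded Lie superalgebras $W$ and $\sB^W$ are isomorphic if and only if $\fg$ is finite-dimensional, $\lambda$ is a fundamental weight $\Lambda_j$ with Coxeter label one in its simple component, and $\kappa(e_j,f_j)=1$. In that case $\sB^W=\sB^P$.
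\end{theorem}

\begin{proof}
Suppose that $W\cong\sB^W$. Then $W_1\ne0$, so $e_0$ is a nonzero element of $W_1$ with $[e_0,e_0]=0$. By Proposition~\ref{square}, (M), (D) and (H) hold, and $\iota$ is bijective by Propositions~\ref{upper} and \ref{hom}. No nonzero element of $(\sB^W)_{-1}$ commutes with $\sB_1$, so $\fg^-$ is finite-dimensional by Proposition~\ref{necfin}. Together with (M), this shows that $\fg$ is finite-dimensional.

In proving either implication, we may therefore assume that $\fg$ is finite-dimensional and that (M) holds. Then $W\cong\sB^P$ and $(\sB^P)_{-1}\subseteq(\sB^W)_{-1}$. By \eqref{Wminus} and Theorem~\ref{structure}, these two spaces have the same dimension exactly when $J=\{j\}$ and $\lambda_j=1$. Given (M), this is the stated condition.
\end{proof}

\section{Conclusions}\label{sec6}

Every cartanification has $\sB_0$ at degree zero. For connected diagrams, Theorem~\ref{main} shows that this is the only obstruction to realising $W$ as one, and that a single explicit bracket works whenever any does.

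We have not constructed $W$ for non-admissible triples, which include $(E_r,\Lambda_1)$ with $r\ge9$. Condition (d) shows that enlarging the degree-zero part cannot suffice there. As long as $\sB_0$ embeds in $W$, the generators $f_{0p}$ cannot be products $f_0h_p$ obeying the Leibniz rule. One may try to take the second factor in a non-split extension of the adjoint module, such as the one in the proof of Proposition~\ref{necfin}. Whether this reproduces the known extra modules remains open.

\begin{thebibliography}{99}

\bibitem{Benson} D.~J.~Benson, \emph{Representations and Cohomology I}, Cambridge University Press, 1991.

\bibitem{BKPPS} G.~Bossard, A.~Kleinschmidt, J.~Palmkvist, C.~N.~Pope and E.~Sezgin, \emph{Beyond $E_{11}$}, arXiv:1703.01305.

\bibitem{CCP} L.~Carbone, M.~Cederwall and J.~Palmkvist, \emph{Generators and relations for Lie superalgebras of Cartan type}, J.~Phys.~A \textbf{52} (2019) 055203, arXiv:1802.05767.

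\bibitem{CP19} M.~Cederwall and J.~Palmkvist, \emph{Tensor hierarchy algebras and extended geometry I: Construction of the algebra}, arXiv:1908.08695.

\bibitem{CP21} M.~Cederwall and J.~Palmkvist, \emph{Tensor hierarchy algebra extensions of over-extended Kac--Moody algebras}, arXiv:2103.02476.

\bibitem{CP22} M.~Cederwall and J.~Palmkvist, \emph{Tensor hierarchy algebras and restricted associativity}, arXiv:2207.12417.

\bibitem{CP23} M.~Cederwall and J.~Palmkvist, \emph{Cartanification of contragredient Lie superalgebras}, arXiv:2309.14423.

\bibitem{CP25} M.~Cederwall and J.~Palmkvist, \emph{Non-associative structures in extended geometry}, arXiv:2509.14215.

\bibitem{CR} M.~Cederwall and J.~A.~Rosabal, \emph{$E_8$ geometry}, arXiv:1504.04843.

\bibitem{HPR} D.~Happel, U.~Preiser and C.~M.~Ringel, \emph{Vinberg's characterization of Dynkin diagrams using subadditive functions with application to DTr-periodic modules}, in \emph{Representation Theory II}, Lecture Notes in Math.\ \textbf{832}, Springer, 1980.

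\bibitem{Kac77} V.~G.~Kac, \emph{Lie superalgebras}, Adv.\ Math.\ \textbf{26} (1977) 8--96.

\bibitem{Kac} V.~G.~Kac, \emph{Infinite Dimensional Lie Algebras}, third edition, Cambridge University Press, 1990.

\bibitem{K94} M.~Kashiwara, \emph{Crystal bases of modified quantized enveloping algebra}, Duke Math.~J.\ \textbf{73} (1994) 383--413.

\bibitem{K02} M.~Kashiwara, \emph{On level-zero representations of quantized affine algebras}, Duke Math.~J.\ \textbf{112} (2002) 117--175, arXiv:math/0010293.

\bibitem{P} J.~Palmkvist, \emph{The tensor hierarchy algebra}, arXiv:1305.0018.

\bibitem{PRV} K.~R.~Parthasarathy, R.~Ranga Rao and V.~S.~Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann.\ of Math.\ \textbf{85} (1967) 383--429.

\end{thebibliography}

\end{document}
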